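# The Recurrence Time and the Locked Energy of the β Fermi-Pasta-Ulam-Tsingou Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

For large $N$ and large $|S|$, where $S\equiv E\beta(N+1)$, simulations of the $\beta$-FPUT chain give a rescaled recurrence time $T_r=C_\pm|S|^{-1/2}$. The fitted constants are $C_+=0.5862$ for $\beta>0$ and $C_-=0.3078$ for $\beta<0$, and the existing soliton theory overshoots them by 33% and 27%. We derive a formula for $T_r$ from the action variables of the modified Korteweg-de Vries (mKdV) equation, so that all soliton interactions are included. For small $|S|$ it reduces to the known perturbative result. For large $|S|$ it gives closed forms in $\Gamma(1/4)$, namely $C_+=0.5810$ and $C_-=0.3074$, with no adjustable parameter. The formula is the leading order in a dephasing which is small for $|S|\sim100$ but grows with $|S|$. For $\beta<0$ we prove that the recurrence eventually disappears. As $S\to-\infty$, the coarse-grained field becomes a square wave, and the first normal mode holds the fraction $64/\pi^4\approx0.657$ of the energy throughout the recurrence time scale.

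## I. Introduction

Fermi, Pasta, Ulam, and Tsingou (FPUT) found that energy placed in the longest mode of an anharmonic chain comes back to that mode almost completely [1]. At weak nonlinearity, the time of this return is the beat period of two shifted frequencies [2]. At strong nonlinearity, it is the time that solitons need to reassemble [3]. Toda estimated the latter for the $\alpha$ chain by treating the solitons as free particles [4], and later authors added phase shifts [5] and refined the WKB spectrum [6].

For the $\beta$ chain, the reference study is that of Pace, Reiss, and Campbell (PRC) [7]. They found numerically that $T_r=t_r/(N+1)^3$ depends only on $S$ for large $N$, and they fitted the constants $C_\pm$ above. Their free-soliton calculation gave the exponent $-1/2$ but not the constants. They also observed that for $\beta<0$ nearly 70% of the energy stays in the first mode, and that the background looks like a kink-antikink pair.

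Subsequent work has justified the mKdV approximation near kinks [8] and extended the KdV approximation to rougher data and longer times [9]. The zero-dispersion theory of periodic KdV [10] concerns the much shorter time scale of wave breaking. Soliton gas theory supplies effective velocities [11], but not the return of a coherent initial state. We know of no calculation of $C_\pm$ beyond that of PRC, and of none for the locked energy.

We obtain two results. The first is

$$
C_-=\sqrt6\left(\frac{\Gamma^8}{81\pi^7}+\frac{4096\pi}{125\,\Gamma^8}\right),\qquad
C_+=2\sqrt6\left(\frac{\Gamma^8}{81\pi^7}-\frac{4096\pi}{125\,\Gamma^8}\right),\tag{1}
$$

where $\Gamma\equiv\Gamma(1/4)$. This is a perturbative result, at leading order in WKB and in a dephasing defined below. The second is a theorem. For any $0<s_1<s_2$, the energy $E_1$ of the first mode at rescaled time $T=t/(N+1)^3$ satisfies

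$$
\lim_{S\to-\infty}\ \limsup_{N\to\infty}\ \sup_{s_1\le T\sqrt{|S|}\le s_2}\left|\frac{E_1}{E}-\frac{64}{\pi^4}\right|=0.\tag{2}
$$

Thus for $\beta<0$ the $|S|^{-1/2}$ law describes an intermediate regime.

Section II fixes the continuum limit, and section III derives the formula for the recurrence time. Sections IV and V evaluate it for small and large $|S|$. Section VI proves equation (2), and section VII discusses what remains open. All simulation data quoted are those of PRC.

## II. The β-FPUT Chain and its mKdV Limit

We consider

$$
H=\sum_{n=0}^N\frac{\dot q_n^2}{2}+\frac12(q_{n+1}-q_n)^2+\frac\beta4(q_{n+1}-q_n)^4,
$$

with $q_0=q_{N+1}=0$, started from rest with $q_n\propto\sin(hn)$. Set

$$
h=\frac{\pi}{N+1},\qquad b=\operatorname{sgn}\beta,\qquad a=\frac{\sqrt{6|S|}}{\pi},\qquad \tau=\frac{h^3t}{24}=\frac{\pi^3T}{24}.
$$

The strain is a sum of two mirror-image waves. Each is described by the $2\pi$-periodic solution of

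$$
u_\tau+u_{xxx}+6bu^2u_x=0,\qquad u(x,0)=u_0\equiv a\cos x.\tag{3}
$$

Appendix A shows that, for fixed $S$ and bounded $\tau$,

$$
\frac{E_1}{E}=F(u(\tau))+O(h^2),\qquad F(u)\equiv\frac{4}{a^2}\left|\langle ue^{-ix}\rangle\right|^2,\tag{4}
$$

where $\langle\cdot\rangle$ is the spatial mean.

Equation (3) is the flow $u_\tau=\partial_x\,\delta\mathcal H/\delta u$ of $\mathcal H=\frac12\int(u_x^2-bu^4)\,dx$. The momentum $P=\frac12\int u^2dx$ generates translations. The flow preserves the spectrum of

$$
L=-\partial_x^2-bu^2+\sqrt{-b}\,u_x .
$$

We write the Floquet multipliers of $L\psi=z\psi$ as $e^{\pm2\pi ip}$, with $p=\kappa+i\gamma$ in the upper half of the $z$ plane.

For $\beta<0$, the spectrum is real and starts at $z=0$. On gap $n$ we have $\kappa=n/2$. For our initial condition, the odd gaps are open and the even gaps are closed [12]. We call the components of the spectrum bands and denote them by $B_0,B_1,\dots$. At large $a$, the band $B_0$ carries the kink-antikink pair and $B_j$ carries the $j$th pair of solitons. The actions are [13]

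$$
I_n=\int_{\text{gap }n}\gamma\,\frac{dz}{z},\qquad P=\sum_n nI_n .
$$

They commute with one another and with $\mathcal H$, and each generates a flow of period $2\pi$.

## III. The Recurrence Time from Action Variables

Rather than follow each soliton through its collisions, we compare the mKdV flow with a commuting flow that recurs exactly.

Consider $\beta<0$ first. The action conjugate to the position of pair $j$ is

$$
J_j=\sum_{n>2j}I_n=\operatorname{Im}\int_{B_j}^{\infty}p\,\frac{dz}{z}.\tag{5}
$$

Since $P=J_0+2\sum_{j\ge1}J_j$ on our torus, the flow of $J_j$ moves pair $j$ by $\pi$ in time $2\pi$, which restores it. In the first recurrence, pair $j$ completes $j$ such circuits relative to the kinks [4,7]. The generator of this ideal motion is

$$
\mathcal G=\sum_j jJ_j=\sum_{n\text{ odd}}c_nI_n,\qquad c_n=\frac{n^2-1}{8}.\tag{6}
$$

Because the $c_n$ are integers, the flow of $\mathcal G$ at time $2\pi$ is the identity. Therefore $u(\tau)$ is *exactly* the image of $u_0$ under the time-one flow of

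$$
\mathcal K=\tau\mathcal H-2\pi\mathcal G .
$$

Near a recurrence the large phases cancel in $\mathcal K$. What is left is a translation and a residual dephasing.

Let $u^\vartheta$ be the image of $u_0$ under the flow of $\mathcal K$ at time $\vartheta$, and let $\Pi$ remove the first harmonic. Conservation of $P$ gives $1-F=\|\Pi u\|^2/\|u_0\|^2$, which is insensitive to translations. The reflection $x\to-x$ preserves $u_0$, $\mathcal K$, and $F$, and it reverses the flow. Hence $F(u^\vartheta)$ is even in $\vartheta$, and

$$
1-F(u^\vartheta)=\eta^2\vartheta^2+O(\vartheta^4),\qquad
\eta=\frac{\|\Pi\,\partial_x(\delta\mathcal K/\delta u)(u_0)\|}{\|u_0\|}.\tag{7}
$$

Write $\partial_n$ for the derivative at $u_0$ in the direction $\cos nx$. By symmetry, $\delta\mathcal K/\delta u$ contains only odd cosines there, so

$$
\eta^2=\sum_{n=3,5,\dots}\eta_n^2,\qquad \eta_n=\frac{n\,\partial_n\mathcal K}{\pi a}.
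$$

Now $\partial_3\mathcal H=-b\pi a^3/2$, while $\partial_n\mathcal H=0$ for $n>3$. Only $\eta_3$ depends on $\tau$, and $\eta$ is least when $\eta_3=0$. To second order in the dephasing, the recurrence time is therefore

$$
\tau_r=2\pi\frac{\partial_3\mathcal G}{\partial_3\mathcal H}=-\frac{4b}{a^3}\,\partial_3\mathcal G .\tag{8}
$$

The energy that fails to return is $\sum_{n\ge5}\eta_n^2$, with $\eta_n=-2n\,\partial_n\mathcal G/a$. Equation (8) needs only the spectrum of the initial condition, and it makes no expansion in the strength or number of collisions. The argument also applies to $\beta>0$ once the periodic generator $\mathcal G$ is specified.

## IV. Analytics in the Nearly Linear Regime

At small amplitude the actions continue analytically to $\beta>0$, so equation (6) serves for both signs. Let $\Omega_n=\partial\mathcal H/\partial I_n$ and $\nu_n=\Omega_n-n\Omega_1$. Since $\sum n\,\partial_3I_n=\partial_3P=0$, equation (8) becomes

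$$
\tau_r=2\pi\,\frac{\sum_{n\ge3}c_n\,\partial_3I_n}{\sum_{n\ge3}\nu_n\,\partial_3I_n}.
$$

The Fourier coefficients of $u$ obey $\dot{\hat u}_n=in^3\hat u_n-2ibn\,\widehat{(u^3)}_n$. Removing the nonresonant terms gives $I_n\simeq2\pi|\zeta_n|^2/n$, where

$$
\zeta_3=\hat u_3-\tfrac b4\hat u_1^3+\dots,\qquad
\zeta_5=\hat u_5-\tfrac{5b}{16}\hat u_1^2\hat u_3+\tfrac1{64}\hat u_1^5+\dots
$$

With $\hat u_1=a/2$, we find $\partial_3I_5/\partial_3I_3\simeq3a^4/4096$. The resonant terms give $\nu_3=24-\frac92ba^2+O(a^4)$ and $\nu_5=120+O(a^2)$. Thus

$$
\tau_r=\frac{2\pi}{\nu_3}\left(1-\frac{3a^4}{2048}+O(a^6)\right),\qquad
T_r=\frac{2}{\pi^2}+\frac{9S}{4\pi^4}+O(S^2).
$$

This recovers the beat formula of Sholl and Henry [2] and the linear law of PRC. The correction in parentheses is only $5\times10^{-4}S^2$. It vanishes if one uses the integers $c_n=(n^3-n)/24$, which match the linear frequencies.

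## V. Analytics in the Highly Nonlinear Regime

For large $a$, the WKB quasimomentum is $p\simeq\langle\sqrt{z+bu^2}\rangle$, and pair $j$ sits where $\kappa\simeq j$. Define

$$
p_0(m)=\kappa_0+i\gamma_0=\left\langle\sqrt{m-u^2/a^2}\right\rangle .
$$

For $u=u_0$ and $0<m<1$,

$$
\kappa_0=\tfrac2\pi\,y(m),\qquad \gamma_0=\tfrac2\pi\,y(1-m),\qquad y=\mathbf E-(1-m)\mathbf K,
$$

where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with parameter $m$.

For $\beta<0$, we set $z=a^2m$. Then $J_j=a\int_{m_j}^1\gamma_0\,dm/m$, with $j\simeq a\kappa_0(m_j)$. Replacing the sum over $j$ by an integral gives

$$
\mathcal G=\frac{a^3}{2}\int_0^1\kappa_0^2\gamma_0\,\frac{dm}{m}.\tag{9}
$$

For $\beta>0$, we set $z=-a^2m$, which exchanges the roles of $\kappa_0$ and $\gamma_0$. There are two further changes. First, the action is the period (5) with the opposite sign, taken along a path above the spectrum. This path now passes the pole at $z=0$, so

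$$
J_j=a\left[\int_0^{m_j}\kappa_0\,\frac{dm}{m}+\pi\gamma_0(0)\right],\qquad j\simeq a\gamma_0(m_j).
$$

Second, each pair now consists of a soliton and an antisoliton, which a shift by $\pi$ exchanges. As PRC observed, the pair must travel twice as far, so $\mathcal G=2\sum jJ_j$. The number of pairs, $2a/\pi$, is held fixed under variations of $u$, and

$$
\mathcal G=a^3\left[\int_0^1\kappa_0\gamma_0^2\,\frac{dm}{m}+\frac4\pi\,\gamma_0(0)\right].\tag{10}
$$

The pole term can be checked independently. The dispersion relation for $p_0^2$ at $m=0$ reads

$$
2\int_0^1\kappa_0\gamma_0\,\frac{dm}{m}+\pi\gamma_0(0)^2=\frac{P}{a^2}.
$$

It shows that $2\sum J_j$ has the same variation as $P$. Moving all pairs together is then a translation, as it must be.

To differentiate equations (9) and (10), we use

$$
a\,\partial_np_0=-\left\langle\frac{\cos x\cos nx}{\sqrt{m-\cos^2x}}\right\rangle .
$$

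The moments $M_k=\langle\cos^{2k}x/\sqrt{m-\cos^2x}\rangle$ satisfy $M_0=2p_0'$ and $M_1=2mp_0'-p_0$. Integration by parts gives $(2k+1)M_{k+1}=2k(m+1)M_k-(2k-1)mM_{k-1}$. Hence

$$
\begin{aligned}
3a\,\partial_3p_0&=(8m-1)p_0+m(10-16m)p_0',\\
15a\,\partial_5p_0&=(128m^2-88m+3)p_0-m(256m^2-304m+78)p_0'.
\end{aligned}\tag{11}
$$

Let $A_0=y(m)^2y(1-m)$, and define

$$
(X,\,X_1,\,Y,\,Z)=\int_0^1\left(1,\ 2m-1,\ \frac1m,\ \frac1{1-m}\right)A_0\,dm .
$$

We insert equation (11) into equations (9) and (10) and integrate by parts. The boundary terms vanish, and equation (8) gives

$$
C_-=\frac{128}{\sqrt6\,\pi^5}\,(40X-3Y),\qquad
C_+=\frac{256}{\sqrt6\,\pi^5}\,(\pi+3Z-40X).
$$

Appendix B shows that

$$
X=\frac{1024\pi^6}{625\,\Gamma^8},\qquad X_1=\frac{\Gamma^8}{259308\,\pi^2},\qquad
3Y=\frac{625}{16}X-\frac{\Gamma^8}{1728\pi^2},\qquad
3Z+\pi=\frac{625}{16}X+\frac{\Gamma^8}{1728\pi^2}.\tag{12}
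$$

Substitution yields equation (1). The comparison with PRC is as follows.

| | Lattice fit [7] | Free solitons [7] | Equation (1) |
|---|---|---|---|
| $C_-$ | 0.3078 | 0.3898 (+27%) | 0.3074 (−0.1%) |
| $C_+$ | 0.5862 | 0.7797 (+33%) | 0.5810 (−0.9%) |
| $C_+/C_-$ | 1.904 | 2 | 1.890 |

The ratio falls below 2 because the two signs weight the solitons differently in equations (9) and (10).

The second line of equation (11) gives the lowest surviving component of the dephasing:

$$
|\eta_5|=\frac{8a}{3\pi^3}\times
\begin{cases}
|448X_1-120X+9Y|, & \beta<0,\\
2\,|448X_1+120X-9Z-3\pi|, & \beta>0.
\end{cases}
$$

Numerically, $\eta_5^2\approx1.4\times10^{-4}|S|$ for $\beta<0$ and $2.7\times10^{-4}S$ for $\beta>0$. At $|S|=100$ these are 1.4% and 2.7%, which supports the truncation of equation (7) there. They grow with $|S|$, however, so the truncation must eventually fail.

## VI. Disappearance of the FPUT Recurrence for β < 0

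Let $b=-1$, and let $W$ be a periodic primitive of $u$.

**Theorem.** *Fix $0<s_1<s_2$. There are functions $x_0(a,\tau)$ and $W_0(a,\tau)$ such that, as $a\to\infty$,*

$$
\frac{W(x,\tau)}{a}=W_0-\frac2\pi\operatorname{dist}(x-x_0,\,2\pi\mathbb Z)+o(1),\tag{13}
$$

*uniformly in $x$ and in $a\tau\in[s_1,s_2]$.*

Thus $u/a$ approaches, in the weak sense, a square wave of height $2/\pi$. Its first harmonic has amplitude $8/\pi^2$, so equations (4) and (13) give equation (2).

### A. Spectral preliminaries

We use the variable $m=z/a^2$ and write $\gamma_a=\gamma/a$. A band is in the *bulk* if it lies in a fixed compact subinterval of $(0,1)$. The potential $a^2\cos^2x-a\sin x$ has two nondegenerate wells per period, and we use the following standard semiclassical facts about it [14].

- **(S1)** $p/a\to p_0$ locally uniformly off $[0,\infty)$, and $\gamma_a$ is locally bounded, uniformly in $a$.
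- **(S2)** $B_0$ is exponentially narrow, and $B_j\subset[cj/a,\infty)$ for some $c>0$.
- **(S3)** Bulk bands are exponentially narrow, and each comes from one level of each well. Their centers satisfy $a(m_{j+1}-m_j)\kappa_0'(m_j)\to1$ uniformly.
- **(S4)** Above $m=1+\delta$, the length of gap $n$ and the size of $\gamma_a$ on it are $O(n^{-k})$ for every $k$, uniformly in $a$.

Let $G(m,m')$ be the Green function of the complement of the spectrum. Let $\omega_j$ be the harmonic measure of $B_j$, so that it equals 1 on $B_j$ and 0 on the other bands. For a function $f$ that vanishes on the bands and is harmonic off them, define its flux

$$
r_j[f]=\frac a2\int_{B_j}\Delta f .
$$

The Thouless formula gives $r_j[\gamma_a]=1$ for $j\ge1$.

The Dirichlet problem on $[x,x+2\pi]$ has one eigenvalue $\mu_n(x,\tau)$ in the closure of each gap. A sign $\sigma_n$ records whether its eigenfunction grows or decays. The Abel map linearizes the motion of these data [15]:

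$$
\theta_j\equiv\sum_{n\text{ odd}}\sigma_n\,\omega_j(\mu_n)=\text{const}\pm\frac2\pi\left(\varepsilon_jx+a^2v_j\tau\right)\pmod 2.\tag{14}
$$

Here the sign is independent of $j$, $\varepsilon_0=1/2$, and $\varepsilon_j=1$ for $j\geq1$. The velocities are $v_j=r_j[w_a]$, where

$$
w_a(m)=4\operatorname{Im}m^{3/2}+\frac4\pi\int_{\text{gaps}}G(m,m')\,d(m'^{3/2}).\tag{15}
$$

At $\tau=0$ and $x=\pi/2$, all bulk phases $\theta_j$ vanish modulo 2. Indeed, the potential is even about this point, so every $\mu_n$ lies at a gap edge. The Dirichlet problem has one full well and two identical half wells, so by (S3) each bulk band contains one or three of its eigenvalues. One of these lies in the closed gap. The number at the edges of the band is therefore even.

Appendix C proves two tools. The first is a set of bounds. For $k=0$ or $k$ in the bulk, and on bounded sets,

$$
G(m,m')\le\log\frac{C}{|m-m'|},\qquad
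\omega_k(m)\le\frac{\log\left(C/\operatorname{dist}(m,B_k)\right)}{\log|B_k|^{-1}-C}.\tag{16}
$$

For $m'>1+\delta$, and $m$ in a compact subset of $\mathbb C\setminus[1,\infty)$,

$$
G(m,m')\le C\gamma_a(m'),\qquad a\,\omega_k(m')\le C\gamma_a(m').\tag{17}
$$

The second tool is a lemma. Let $D_j$ be the disc whose diameter joins the midpoints of the two gaps adjacent to $B_j$.

**Lemma.** *Take a disc whose diameter is a compact subinterval of $(0,1)$. Let $f_a$ be uniformly bounded continuous real functions on it that are even in $\operatorname{Im}m$, zero on the bands, and harmonic elsewhere. Write $r_j=r_j[f_a]$. On any smaller concentric disc, $|r_{j+1}-r_j|\le C/a$, where $C$ depends only on the bound and the discs.*

*Along a subsequence, $f_a$ converges off the axis to a continuous function $f$. On the diameter, $r=f/\gamma_0$ is real analytic and the upward normal derivative of $f$ is $r\kappa_0'$. Moreover, uniformly in the smaller disc,*

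$$
a(r_{j+1}-r_j)=\frac{dr}{d\kappa_0}(m_j)+o(1),\qquad
f_a=f(m_j)(1-\omega_j)+o(1)\ \text{ in }D_j .\tag{18}
$$

### B. Proof of the theorem

It suffices to treat an arbitrary sequence with $a\to\infty$, $a\tau\to s>0$, and any choice of $x$. We may pass to subsequences freely.

*The velocities are not equally spaced.* By equations (16), (17), and (S4), $w_a$ is uniformly bounded on compact subsets of $\mathbb C\setminus[1,\infty)$. The lemma gives a limit $w$ and a real-analytic function $v=w/\gamma_0$ on $(0,1)$, with $a(v_{j+1}-v_j)\to dv/d\kappa_0$.

Suppose that $v=c\kappa_0+d$ for constants $c$ and $d$. Let $\Phi$ be analytic in the upper half plane with $\operatorname{Im}\Phi=w$. On $(0,1)$ we have $\operatorname{Im}\Phi=v\gamma_0$ and $\operatorname{Re}\Phi'=v\kappa_0'$, so

$$
\Phi=c\left(\tfrac12\kappa_0^2+i\kappa_0\gamma_0\right)+d(\kappa_0+i\gamma_0)+\text{const}.
$$

Continuing the elliptic integrals analytically gives $\Phi=O(|m|\log^2|m|)$. But $G\ge0$, so equation (15) gives $w\ge4|m|^{3/2}$ on the ray $\arg m=\pi/3$. This contradiction shows that $dv/d\kappa_0$ is not constant.

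*The soliton phases equidistribute.* In the bulk, write $\theta_k=\xi_k+R_k$, where $\xi_k$ collects the terms of equation (14) with $\mu_n\in D_k$. We claim that $R_{k+1}-R_k\to0$ uniformly.

By equation (16), the terms with $|\mu_n-m_k|<\delta$ contribute $O(\delta\log\delta^{-1})$ to both $R_k$ and $R_{k+1}$. The remaining terms are the fluxes through $B_k$ and $B_{k+1}$ of

$$
f_a=\frac1{\pi a}\sum_{|\mu_n-m_k|\ge\delta}\sigma_n\,G(\cdot\,,\mu_n).
$$

This function is bounded near $m_k$, by equations (16), (17), and (S4). The lemma shows that the two fluxes differ by $O(1/a)$. Letting $a\to\infty$ and then $\delta\to0$ proves the claim.

Equation (14) and the vanishing of the initial phases now give

$$
\xi_{k+1}-\xi_k=\varphi(m_k)+o(1)\pmod2,\qquad \varphi=\pm\frac{2s}{\pi}\frac{dv}{d\kappa_0}.
$$

For an integer $l\ne0$, consider any weak limit of the measures $a^{-1}\sum_ke^{i\pi l\xi_k}\delta_{m_k}$ in the bulk. It is absolutely continuous. Shifting $k$ by one shows that it is unchanged on multiplication by $e^{i\pi l\varphi}$. Since $\varphi$ is analytic and not constant, $e^{i\pi l\varphi}\neq1$ almost everywhere, and the limit vanishes. By Weyl's criterion, $\xi_k$ modulo 2 is uniformly distributed over every subinterval of the bulk.

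*The solitons decouple from the kinks.* Each $D_k$ contains zero, one, or two of the $\mu_n$ from open gaps. An empty disc has $\xi_k=0$, so there are $o(a)$ empty discs. Discs and open gaps alternate, so there are also $o(a)$ doubly occupied discs. In a singly occupied disc, $\omega_k(\mu_n)=|\xi_k|$ and $\sigma_n=\operatorname{sgn}\xi_k$.

Apply the lemma to $f_a=a\omega_0$, which is bounded in the bulk by equation (16). The bulk contribution to $\theta_0$ is

$$
\frac1a\sum_kf(m_k)\left(\operatorname{sgn}\xi_k-\xi_k\right)+o(1).
$$

This tends to zero, because $\operatorname{sgn}\xi-\xi$ has zero mean on $[-1,1]$.

Outside the bulk, the terms with $n\ge3$ and $\mu_n<\delta$ contribute $O(\delta\log\delta^{-1})$, by (S2) and equation (16). Those with $|\mu_n-1|<\delta$ contribute $O(\kappa_0(1+\delta)-\kappa_0(1-\delta))+o(1)$. Those with $\mu_n>1+\delta$ are negligible, by (S4) and equation (17). Letting $\delta\to0$ gives $\theta_0=\sigma_1\omega_0(\mu_1)+o(1)$. By equation (14), there is an $x_0$, independent of $x$, such that

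$$
\omega_0(\mu_1)=\frac1\pi\operatorname{dist}(x-x_0,\,2\pi\mathbb Z)+o(1).\tag{19}
$$

*The kink phase determines the profile.* We have $Le^W=0$. The solution of $L\psi=0$ with $\psi(x)=0$ and $\psi'(x)=1$ therefore takes the value $e^{2W(x)}\int_0^{2\pi}e^{-2W}$ at $x+2\pi$. By the product formula for the Dirichlet determinant, this value is also proportional to $\prod_n\mu_n(x)$.

By (S2) and (S4), the logarithmic lengths of all gaps beyond the first add up to $O(\log a)$. Hence

$$
2W=\log\mu_1+\text{const}+O(\log a),
$$

where the constant is independent of $x$.

Put $\Lambda=\log|B_0|^{-1}$. Compare $\Lambda(1-\omega_0)$ with the Green function of $\mathbb C\setminus B_0$ with pole at infinity, which is $\Lambda+\log m+O(1)$ in the first gap. Both vanish on $B_0$. By equation (16), both equal $\Lambda+O(\log a)$ on the circle $|m|=c/2a$ and on the part of the first gap outside it. The maximum principle then gives $\log\mu_1=-\Lambda\omega_0(\mu_1)+O(\log a)$. Thus, at all times,

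$$
W=-\tfrac12\Lambda\,\omega_0(\mu_1)+\text{const}+O(\log a).
$$

At $\tau=0$ we have $W=a\sin x$, and $\mu_1$ sweeps the whole first gap as $x$ varies. It follows that $\Lambda=4a+O(\log a)$. Combining this with equation (19) proves equation (13). ∎

## VII. Conclusions and Discussion

We have expressed the recurrence time as one derivative of a sum of actions. The formula reproduces the nearly linear law, and in the highly nonlinear regime it reduces the disagreement with the lattice fits from about 30% to less than 1%. It also explains why $C_+/C_-$ is not 2.

For $\beta<0$, we have proved that this regime ends. The soliton phases spread uniformly, no recurrence survives at any fixed value of $T\sqrt{|S|}$, and the coarse-grained field reduces to a kink-antikink pair. Each fixed odd mode $k$ then holds the fraction $64/(\pi^4k^2)$ of the energy. The value $0.657$ for $k=1$ accounts for the plateau of nearly 70% reported by PRC. This loss of recurrence occurs within the integrable dynamics. It is distinct from the breakdown at fixed $E\beta$ that they found on the lattice.

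The two results have different standing. Equation (2) is proved, given the standard spectral facts quoted in section VI. Equation (1) is a leading-order result: we have not bounded the WKB corrections or the quartic terms in equation (7), and for $\beta>0$ we identified $\mathcal G$ only at small and large $S$. A rate of convergence in equation (2), and its analogue for $\beta>0$, remain open.

## Appendix A: Validity of the Continuum Limit

We follow the standard two-wave argument [16]. Extend the chain oddly to period $2N+2$. Set $\rho=\sqrt{6|\beta|}\,(q_{n+1}-q_n)/h$ at $x=h(n+\frac12)$, and $\varpi=\sqrt{6|\beta|}\,\dot q_n/h$ at $x=hn$. With $Df(x)=f(x+\frac h2)-f(x-\frac h2)$,

$$
\dot\rho=D\varpi,\qquad \dot\varpi=D\left(\rho+\tfrac16bh^2\rho^3\right).
$$

Initially $\varpi=0$ and $\rho=2a\cos x+O(h^2)$.

The substitution $\rho=U(x)+U(-x)$, $\varpi=U(-x)-U(x)$ solves this system if $\dot U=-D(U+bh^2\rho^3/12)$. Take

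$$
U=u(x_+,\tau)+h^2\chi(x_+,x_-,\tau),\qquad x_\pm=\pm x-h\left(1+\tfrac18bh^2a^2\right)t .
$$

Writing $u_\pm=u(x_\pm,\tau)$, choose $\chi$ so that

$$
24\,\partial_{x_-}\chi=b\left[(\partial_{x_+}-\partial_{x_-})(u_++u_-)^3-\partial_{x_+}\!\left(u_+^3+\tfrac32a^2u_+\right)\right].
$$

The right side has zero mean in $x_-$, because $\langle u\rangle=0$ and $\langle u^2\rangle=a^2/2$. Thus $\chi$ is smooth and periodic. By equation (3), the residual is $O(h^5)$.

Let $e_\rho$ and $e_\varpi$ be the errors, and let $\mathcal E$ be the lattice mean of $e_\varpi^2+(1+bh^2\rho_{\rm app}^2/2)e_\rho^2$. The antisymmetry of $D$ and the bound $\dot\rho_{\rm app}=O(h)$ give

$$
\dot{\mathcal E}\le C\left(h^3\mathcal E+h^5\mathcal E^{1/2}+h^2\|e_\rho\|_\infty\mathcal E\right).
$$

As long as $\mathcal E\le h^3$, we have $\|e_\rho\|_\infty\le C(\mathcal E/h)^{1/2}\le Ch$. Since $\mathcal E(0)=O(h^4)$, Gronwall's inequality gives $\mathcal E=O(h^4)$ for bounded $\tau$. Projecting on the first mode gives equation (4).

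## Appendix B: Elliptic Integrals

Let $Q=m(1-m)$, $R=1-2m$, and $\tilde y(m)=y(1-m)$. Both $y$ and $\tilde y$ solve $4Qy''=y$. Define

$$
A_1=\tfrac13A_0',\qquad A_2=\tfrac13\left(y'^2\tilde y+2yy'\tilde y'\right),\qquad A_3=y'^2\tilde y'.
$$

Then $A_1'=2A_2+A_0/(4Q)$, $A_2'=A_3+A_1/(2Q)$, and $A_3'=3A_2/(4Q)$. Direct differentiation verifies the following table.

| $(f_0,f_1,f_2,f_3)$ | $\left(\sum f_iA_i\right)'$ |
|---|---|
| $\left(\frac{13}4,\ \frac{27}8R,\ -6Q,\ -QR\right)$ | $\frac{27R}{32Q}A_0-A_3$ |
| $\left(\frac{59}{24}R,\ 1-\frac{51}8Q,\ -2QR,\ Q^2\right)$ | $\left(\frac1{4Q}-\frac{625}{96}\right)A_0$ |
| $\left(\frac{107}{24}-\frac{269}{12}Q,\ R-\frac{83}8QR,\ 10Q^2-2Q,\ Q^2R\right)$ | $\left(\frac1{4Q}-\frac{2401}{96}\right)RA_0$ |
| $\left(-\frac1{64}R,\ \frac{123}{64}Q,\ \frac94QR,\ Q-\frac{25}8Q^2\right)$ | $(y+Ry')^2(\tilde y+R\tilde y')-\frac{125}{256}A_0$ |

When we integrate over $[0,1]$, the only boundary term comes from $A_1(1)=-\pi/12$.

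In terms of Legendre functions, $y'=\frac\pi4P_{-1/2}(R)$ and $y+Ry'=\frac\pi4P_{1/2}(R)$. We use Zhou's evaluation [17],

$$
\int_{-1}^1P_\nu(x)^2P_\nu(-x)\,dx=\frac{1+2\cos\pi\nu}{3}\,
\frac{\pi\,\Gamma(\frac{\nu+1}2)\,\Gamma(\frac{3\nu+2}2)}{\Gamma(\frac{1-\nu}2)^2\,\Gamma(\frac{\nu+2}2)^3\,\Gamma(\frac{3\nu+3}2)}.
$$

It equals $\Gamma^8/(24\pi^5)$ at $\nu=-\frac12$ and $512\pi^3/(5\Gamma^8)$ at $\nu=\frac12$. The four rows of the table then give

$$
Y-Z=\frac\pi3-\frac{\Gamma^8}{2592\pi^2},\qquad Y+Z=\frac{625}{24}X-\frac\pi3,
$$

$$
\frac{Y-Z}{4}+\frac{2401}{96}X_1=\frac{\pi}{12},\qquad \frac{125}{256}X=\frac{4\pi^6}{5\Gamma^8}.
$$

These are equivalent to equation (12).

## Appendix C: Potential Theory of Narrow Bands

*Proof of equations (16) and (17).* By (S4), the part $\Sigma$ of the spectrum in $[2,3]$ has length at least $1/2$, so its capacity is bounded below. Its Green function $G_\Sigma$ is therefore at most $\log(C/|m-m'|)$ on bounded sets, and it equals $-\log|m-m'|+O(1)$ on bounded sets away from $[2,3]$. Since $G\le G_\Sigma$, the first bound in equation (16) follows.

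The $G_\Sigma$-potential of the equilibrium measure of $B_k$ is at least $\log|B_k|^{-1}-C$ on $B_k$. Dividing it by this number gives a majorant of $\omega_k$, which is the second bound.

By (S1), (S3), and the Thouless formula, $\gamma_a\to\gamma_0$ uniformly at distances of order $1/a$ or more from the bulk bands. Thus $\gamma_a\ge c$ on a fixed contour, adjusted to cross $[0,\infty)$ transversally and only at midpoints of bulk gaps. Choose such a contour around $m$, or around $B_k$. The maximum principle in its exterior gives equation (17).

*Proof of the lemma.* The same comparison, in the interior of a circle, gives $|f_a|\le C\gamma_a$ on a slightly smaller disc. The functions $C\gamma_a\pm f_a$ are nonnegative, zero on the bands, and harmonic elsewhere, so they are subharmonic. Hence $|\Delta f_a|\le C\Delta\gamma_a$ and $|r_j|\le C$.

Write $f_a$ as the logarithmic potential of $\Delta f_a/2\pi$ plus a bounded harmonic function $g_a$. Along a subsequence, $g_a$ converges and $\Delta f_a\to2r\,d\kappa_0$ weakly, with $r$ bounded. By (S3), $f_a\to f$ uniformly at distances of order $1/a$ or more from the bands, and $f$ is continuous.

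Average the condition $f_a=0$ against the equilibrium measure of $B_j$. This gives

$$
\Lambda_jr_j=g_a(m_j)+\frac1{\pi a}\sum_{k\ne j}r_k\log|m_j-m_k|+O(e^{-ca}),\qquad
\Lambda_j=\frac1{\pi a}\log\frac4{|B_j|}.\tag{20}
$$

This is a discrete form of the soliton gas relations [11]. Applied to $\gamma_a$, it shows that $\Lambda_j=\gamma_0(m_j)+o(1)$. Applied to $f_a$, it then shows that $r_j=f(m_j)/\gamma_0(m_j)+o(1)$, so $r=f/\gamma_0$.

For either function, the right sides of equation (20) at two bands a distance $d\geq c/a$ apart differ by $O(d\log d^{-1})$. Hence $|r_j-r_k|\le C|m_j-m_k|^{1/2}$.

Now apply equation (20) to $f_a-r_j\gamma_a$, whose harmonic part we call $\tilde g_a$. Subtracting the equations at $j+1$ and $j$ gives

$$
\left(\Lambda_{j+1}+o(1)\right)(r_{j+1}-r_j)=\tilde g_a(m_{j+1})-\tilde g_a(m_j)
+\frac1{\pi a}\sum_{k\ne j,j+1}(r_k-r_j)\log\left|\frac{m_{j+1}-m_k}{m_j-m_k}\right|+O(e^{-ca}).
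$$

After division by $m_{j+1}-m_j$, the summand is $O(|m_k-m_j|^{-1/2})$. The right side is therefore uniformly bounded, and it converges uniformly, as a Riemann sum, to a continuous function. This proves that $r$ is $C^1$, together with the bound on $r_{j+1}-r_j$ and the first part of equation (18).

On the boundary of $D_j$, we have $f_a=f(m_j)+o(1)$ and, by equation (16), $\omega_j=o(1)$. The maximum principle gives the second part of equation (18).

Finally, let $f=\operatorname{Im}\Phi$ in the upper half disc, with $\Phi$ analytic. On the diameter, $\operatorname{Re}\Phi'=r\kappa_0'$, that is, $\operatorname{Re}(\Phi'+i\kappa_0'\Phi/\gamma_0)=0$. Following Lewy [18], we continue this combination across the axis by reflection and solve the resulting linear equation for $\Phi$. Thus $\Phi$, and with it $r$, is analytic on the diameter. ∎
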